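\documentclass[10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\CL}{\mathcal L_\kappa}
\newcommand{\CA}{\mathcal A}
\newcommand{\CS}{\mathcal S}
\newcommand{\CR}{\mathcal R}
\newcommand{\Om}{\Omega}
\newcommand{\pO}{\partial\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\pf}[1]{\medskip\noindent{\it #1.}\ }

\begin{document}

\noindent Partial Differential Equations\smallskip

\title[Boundary trace for quasilinear equations]{Boundary trace and classification of
positive solutions of quasilinear elliptic equations with Hardy potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a boundary trace for the nonnegative solutions of
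$-\Delta_pu-\kappa d^{-p}u^{p-1}+u^q=0$ in a bounded $C^2$ domain $\Om\subset\R^N$.
Here $1<p<\infty$, $d$ is the distance to $\pO$, $\kappa\ge0$ is smaller than the Hardy
constant of $\Om$, and $q>p-1$ is smaller than a critical exponent $q_c$. The trace
consists of a closed set $\CS\subset\pO$ and of a local boundary datum $\mu$ on
$\pO\setminus\CS$, which is a Radon measure when $p=2$. Every such couple is the trace of
a solution. The trace determines the solution, for all $q<q_c$, if $\kappa>0$ and
$p\ge\frac N{N-1}$, and also if $\kappa=0$ and either $p\le2$ or $p\le3\le N$. For every
$p$, the moderate solutions are in one-to-one correspondence with the nonnegative solutions
of the equation without absorption.
\end{abstract}
\maketitle

\begin{center}{\bf Trace au bord et classification des solutions positives
d'\'equations elliptiques quasi lin\'eaires avec potentiel de Hardy}\end{center}
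\begin{quotation}
{\footnotesize{\sc R\'esum\'e.} Nous construisons une trace au bord pour les solutions
positives de $-\Delta_pu-\kappa d^{-p}u^{p-1}+u^q=0$ lorsque $1<p<\infty$ et $q$ est
sous-critique. Toute trace est atteinte. La solution est unique si $\kappa>0$ et
$p\ge\frac N{N-1}$, ainsi que pour $\kappa=0$ si $p\le2$ ou $p\le3\le N$.}
\end{quotation}
\bigskip

{\bf Version fran\c{c}aise abr\'eg\'ee.} Pour $p\neq2$, l'op\'erateur (\ref{op}) n'a pas de
noyau de Poisson. Nous dirons que $u$ et $v$ ont les m\^emes valeurs au bord si, pour tout
$\lambda>1$, l'ensemble $\{u>\lambda v\}$ est localement de mesure finie pour
$u^pd^{-p}dx$, et de m\^eme en \'echangeant $u$ et $v$. Supposons $p-1<q<q_c$. Toute
fonction $\CL$-harmonique positive a les m\^emes valeurs au bord qu'une unique solution de
(\ref{eq}) (Th\'eor\`eme 1). Toute solution a localement les valeurs au bord d'une fonction
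$\CL$-harmonique, en dehors d'un ferm\'e o\`u elle explose \`a la vitesse de
Keller--Osserman (Th\'eor\`eme 2). Ce ferm\'e et ces valeurs peuvent \^etre prescrits
arbitrairement (Th\'eor\`eme 3) et, dans les cas indiqu\'es ci-dessus, ils d\'eterminent la
solution (Th\'eor\`eme 4).

\begin{center}\rule{0.8\textwidth}{0.4pt}\end{center}

Throughout, $\Om\subset\R^N$ ($N\ge2$) is a bounded domain of class $C^2$, $d$ is the
distance to $\pO$ and $1<p<\infty$. The best constant $C_H$ in Hardy's inequality
$\int_\Om|\nabla\phi|^p\ge C_H\int_\Om|\phi|^pd^{-p}$, $\phi\in W^{1,p}_0(\Om)$, is
positive, and it equals $(1-\frac1p)^p$ if $\Om$ is convex (see \cite{MMP}). For
$0\le\kappa<C_H$ and $q>p-1$ we put
\begin{equation}\label{op}
\CL u=-\Delta_pu-\frac{\kappa}{d^p}u^{p-1},\qquad \ell=q+1-p,\qquad\beta=\frac p\ell,
\end{equation}
and we study the equation
\begin{equation}\label{eq}
\CL u+u^q=0\qquad\text{in }\Om .
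\end{equation}
A {\it solution} is a nonnegative weak solution of (\ref{eq}) in
$C(\Om)\cap W^{1,p}_{loc}(\Om)$. A {\it harmonic function} is a nonnegative weak solution
of $\CL h=0$ in the same class. A solution is {\it moderate} if it has a harmonic majorant.

For $p=2$, $\kappa=0$ and $q<\frac{N+1}{N-1}$, the solutions are classified by a closed
subset of $\pO$ and a Radon measure on its complement. This is due to Le Gall \cite{LG} when
$N=q=2$ and to Marcus and V\'eron \cite{MV} in general. For $p=2$ and $\kappa>0$, Gkikas
and V\'eron \cite{GV1,GV2} solved the problem with measure data, defined the trace, and
showed that every trace is attained in the subcritical range; see also Marcus and Nguyen
\cite{MN}. These works rely on the Poisson kernel and the harmonic measure.

For $p\ne2$ there is no Poisson kernel. Fatou's theorem fails \cite{Wo}, and a finite union
of sets of $p$-harmonic measure zero can cover the boundary \cite{LMW}. To our knowledge,
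the singular solutions treated so far are those with an isolated boundary singularity and
those which blow up on the whole boundary, with $\kappa=0$ (see \cite{BBV,BV,Ve}), and no
boundary trace was available. We construct one. The first task is to say when two functions
have the same boundary values.

\medskip\noindent{\bf Definition.} For nonnegative $u,v\in C(\Om)$ and $t>0$ let
$E_t=\{u>e^tv\}$. If $O\subset\pO$ is relatively open, we write $u\preceq v$ {\it on} $O$
if, for every $t>0$, each point of $O$ is the centre of a ball $B$ such that
\begin{equation}\label{def}
\int_{E_t\cap B}\frac{u^p}{d^p}\,dx<\infty .
\end{equation}
We write $u\simeq v$ if $u\preceq v$ and $v\preceq u$. A {\it $p$-measure} $\mu$ on an open
set $\CR\subset\pO$ is given by an open covering $(O_i)$ of $\CR$ and harmonic functions
$h_i$ such that $h_i\simeq h_j$ on $O_i\cap O_j$. Two such families are identified if their
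union is again such a family. We write $u\simeq\mu$ if $u\simeq h_i$ on $O_i$ for all $i$.
\medskip

These relations are transitive, because
$\{u>e^{2t}w\}\subset\{u>e^tv\}\cup\{u\le e^tv,\ v>e^tw\}$. When $p=2$, the $p$-measures
are exactly the nonnegative Radon measures (see the final remark).

Let $\gamma$ be the infimum of the numbers $\sigma\ge0$ for which there is a constant $C$
such that
\begin{equation}\label{gamma}
h(t{\bf e}_N)\le Ct^{-\sigma}h({\bf e}_N)\qquad\forall t\in(0,1),
\end{equation}
for every harmonic function $h$ in the half-space $\R^N_+$, where $d=x_N$. It is finite by
Harnack's inequality. The critical exponent is
$$q_c=p-1+\frac p\gamma\in(p-1,\infty],$$
so that $q<q_c$ means $\gamma<\beta$. If $p=2$, then $\gamma=N-2+\frac{\alpha_+}2$ with
$\alpha_+=1+\sqrt{1-4\kappa}$, and $q_c$ is the exponent of \cite{GV1}. If $\kappa=0$, then
$\gamma$ is the exponent of the singular separable $p$-harmonic function of the half-space
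(see the proof of Theorem \ref{t4}).

Our first result solves the Dirichlet problem.

\begin{theorem}\label{t1}
Assume $q<q_c$. For every harmonic function $h$ there is exactly one solution $u_h$ such
that $u_h\simeq h$ on $\pO$. The map $h\mapsto u_h$ is an increasing bijection from the
harmonic functions onto the moderate solutions, and it is continuous for locally uniform
convergence.

If $q\ge q_c$, and if $\kappa=0$ or $\pO$ contains an open piece of a hyperplane, then $u_h$
fails to exist for some $h$.
\end{theorem}

For small $\delta\ge0$ we set $\Om_\delta=\{x\in\Om:d(x)>\delta\}$ and
$\Sigma_\delta=\partial\Om_\delta$. For $\delta>0$, $H_\delta[f]$ and $U_\delta[f]$ denote
the harmonic function and the solution in $\Om_\delta$ with boundary values $f$. If
$y\in\pO$, $y_r$ is the point at distance $r$ from $y$ on the inner normal. A {\it cut-off}
is a function $Z\in C^1(\overline\Om)$ with $0\le Z\le1$. In the next statement
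$H_\delta[Zu]$ replaces the integral of $Zu$ against harmonic measure used in
\cite[Theorem 6]{GV1}.

\begin{theorem}\label{t2}
Assume $q<q_c$, let $u$ be a solution and $y\in\pO$. Exactly one of the following holds.

\noindent(i) $r^\beta u(y_r)\to0$ as $r\to0$, and there is a harmonic function $h$ such that
$u\simeq h$ near $y$. One may take for $h$ any limit point of $H_\delta[Zu]$ as
$\delta\to0$, where $Z$ is a cut-off with small support, equal to $1$ near $y$.

\noindent(ii) $\liminf_{r\to0}r^\beta u(y_r)>0$, and $H_\delta[Zu]\to\infty$ in $\Om$ for
every cut-off with $Z(y)>0$.

The set $\CS_u$ where (ii) holds is closed.
\end{theorem}

The functions $h$ in (i) define a $p$-measure $\mu_u$ on $\pO\setminus\CS_u$. We call
$(\CS_u,\mu_u)$ the {\it boundary trace} of $u$. It can be prescribed freely.

\begin{theorem}\label{t3}
Assume $q<q_c$. For every closed set $\CS\subset\pO$ and every $p$-measure $\mu$ on
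$\pO\setminus\CS$ there is a solution with boundary trace $(\CS,\mu)$.
\end{theorem}

The classification is completed by a uniqueness theorem.

\begin{theorem}\label{t4}
Assume $q<q_c$ and one of the following conditions:

\noindent I- $\kappa>0$ and $p\ge\frac N{N-1}$.

\noindent II- $\kappa=0$, and either $p\le2$ or $p\le3\le N$.

\noindent III- $\beta>\max\{p-2,\frac{2-p}{p-1}\}$.

\noindent Then $u\mapsto(\CS_u,\mu_u)$ is a bijection from the set of all solutions onto the
set of couples $(\CS,\mu)$ of Theorem \ref{t3}.
\end{theorem}

In particular, under these assumptions, a solution such that $u\simeq0$ on
$\pO\setminus\{y\}$ is either moderate or equal to the unique solution with trace
$(\{y\},0)$. Condition III holds for all $p$ and $\kappa$ when $q$ is close to $p-1$. We do
not know whether it can be dropped outside cases I and II. The classification for
$q\ge q_c$ and the limiting case $\kappa=C_H$ are not treated here.

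The main tool is Lemma \ref{l2}, which turns the qualitative condition (\ref{def}) into a
uniform local bound. It takes the place of the superposition principle. The strong
comparison principle is never used.

\pf{Preliminary estimates} We fix $x_0\in\Om$ and write $\CA(\xi)=|\xi|^{p-2}\xi$ and
$$dm_u=\left(|\nabla u|^p+u^pd^{-p}\right)dx .$$

(a) Let $u$ be a solution or a harmonic function in $\Om_\delta$, $\delta\ge0$. On
$\{d\ge2\delta\}$,
\begin{equation}\label{KO}
u\le Cd^{-\beta}\ \text{ if $u$ is a solution},\qquad
|\nabla u|\le C\,\frac ud\ \text{ in both cases}.
\end{equation}
Indeed $\Delta_pu\ge\frac12u^q$ where $u\ge(2\kappa)^{1/\ell}d^{-\beta}$, so the first bound
is the Keller--Osserman estimate \cite{Va}. Then $|\Delta_pu|\le Cd^{-p}u^{p-1}$, and the
second bound follows from Harnack's inequality \cite{Tr} and the $C^{1,\alpha}$ estimates
\cite{To}. Hence $u$ is positive or identically zero, and $u\le Cu(x_0)d^{-A}$ on
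$\{d\ge2\delta\}$ for some $A$. Families bounded at $x_0$ are precompact in $C^1_{loc}$. For
solutions and harmonic functions in $\Om$, (\ref{def}) means $m_u(E_t\cap B)<\infty$.

(b) Let $f\ge0$ be locally Lipschitz with $f+|\nabla f|\le Cd^{-A}$. We obtain $H_\delta[f]$
and $U_\delta[f]$ as nonnegative minimizers of the energy in $f+W^{1,p}_0(\Om_\delta)$. They
are continuous in $\overline\Om_\delta$. Comparing with the energy of $f$ and using
$\kappa<C_H$, we see that their $W^{1,p}$ norms are bounded by a power of $1/\delta$. Let
$M_\delta=\max\{1,H_\delta[f](x_0)\}$. Together with (a), this shows that $w=U_\delta[f]$
and $w=H_\delta[f]/M_\delta$ satisfy
\begin{equation}\label{poly}
m_w(\Om_\delta\cap\{d>\sigma\})\le C'\sigma^{-A'}\qquad\forall\sigma\in(0,1),
\end{equation}
with $C'$ and $A'$ independent of $\delta$.

(c) Let $\Psi(x)=e^{-L|x|^2}-e^{-L}$ with $L$ large. For $0<\eps\le1$ the function
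$\eps r^{-\beta}\Psi(\frac{x-x_1}r)$ is a subsolution of $-\Delta_pw+w^q=0$ in
$\{\frac r4<|x-x_1|<r\}$. Solutions and harmonic functions are supersolutions of this
equation. Taking $x_1=y\in\pO$ and $r=3\delta$, we find for $w=U_\delta[f]$ or $H_\delta[f]$
\begin{equation}\label{bar}
f\ge c\delta^{-\beta}\ \text{ on }\Sigma_\delta\cap B_{3\delta}(y)
\quad\Longrightarrow\quad w(y_{2\delta})\ge c'\delta^{-\beta}.
\end{equation}

(d) Let $u\ge0$ satisfy $\CL u\le0$ in an open set $D\subset\Om$. If $f\ge0$ is a bounded
$W^{1,p}$ function with compact support in $D$, then
\begin{equation}\label{H}
\int f^p\,dm_u\le C\int u^p|\nabla f|^p\,dx .
\end{equation}
To see this, put $X=\|f\nabla u\|_p$ and $Y=\|u\nabla f\|_p$. Hardy's inequality gives
$C_H\|uf/d\|_p^p\le(X+Y)^p$. Testing with $uf^p$ then gives
$X^p\le\frac\kappa{C_H}(X+Y)^p+pX^{p-1}Y$, whence $X\le CY$.

The first lemma is a localized form of the Picone inequality of \cite{DSa,AH}. We set
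$k=\max\{p,2\}$, and $\iota=1$ if $p>2$, $\iota=0$ if $p\le2$.

\begin{lemma}\label{l1}
Let $D\subset\Om$ be open, let $a,b\ge0$ be locally bounded, and let $u\ge0$, $v>0$ in
$C(D)\cap W^{1,p}_{loc}(D)$ satisfy $\CL u+au^{p-1}\le0\le\CL v+bv^{p-1}$. For $t>0$ put
$z=1-e^{pt}v^p/u^p$ and $\xi=\nabla u/u$ in $E_t$, and $z=0$ elsewhere. If $\chi\ge0$ is
Lipschitz and $\chi z$ has compact support in $D$, then
\begin{multline}\label{pic}
c\int_{E_t}\chi^pz^k\,dm_u+c\,\iota\int_{E_t}\chi^pu^p|\xi|^{p-2}|\nabla z|^2
+\int_{E_t}(a-b)\chi^pu^pz\\
\le C\int_{E_t}u^p\left(z^p|\nabla\chi|^p
+\iota\,\chi^{p-2}|\xi|^{p-2}z^2|\nabla\chi|^2\right),
\end{multline}
where $c,C>0$ depend only on $p$ and $\kappa/C_H$.
\end{lemma}

\begin{proof}
Put $\eta=\nabla v/v$ and $R(\xi,\eta)=|\xi|^p-p\CA(\eta)\cdot\xi+(p-1)|\eta|^p\ge0$. Test
the two inequalities with $\chi^pu^pz/u^{p-1}$ and $\chi^pu^pz/v^{p-1}$ and subtract. The
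Hardy terms cancel, and we get
$$\int_{E_t}\chi^p\left(u^pR(\xi,\eta)+e^{pt}v^pR(\eta,\xi)+(a-b)u^pz\right)
\le p\int_{E_t}\chi^{p-1}u^pz|\nabla\chi|\,|\CA(\xi)-\CA(\eta)|.$$
Let $r=|\xi-\eta|$, and let $\varphi(s)=s(|\xi|+s)^{p-2}$, an increasing function of $s$. We
have $R(\xi,\eta)\ge cr\varphi(r)$ and $|\CA(\xi)-\CA(\eta)|\le C\varphi(r)$. Moreover
$$s\varphi(r)\le\eps r\varphi(r)+s\varphi(s/\eps)
\le\eps r\varphi(r)+C_\eps\left(s^p+\iota|\xi|^{p-2}s^2\right).$$
With $s=z|\nabla\chi|/\chi$, this bounds
$c\int_{E_t}\chi^pu^pr\varphi(r)+\int_{E_t}(a-b)\chi^pu^pz$ by the right-hand side of
(\ref{pic}). Since $|\nabla z|\le pr$, this controls the second term of (\ref{pic}). For the
first term apply (\ref{H}) to $f=\chi z^{k/p}$, which satisfies
$|\nabla f|^p\le C\chi^pz^{k-p}r^p+Cz^p|\nabla\chi|^p$ in $E_t$. If $p\ge2$, then
$r^p\le r\varphi(r)$. If $p<2$, distinguishing whether $r\le\eps z|\xi|$ or not gives
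$z^{2-p}r^p\le\eps^pz^2|\xi|^p+C_\eps r\varphi(r)$, and the term with $\eps^p$ is absorbed.
\end{proof}

Two comparison principles follow. Let $u$ and $v$ be solutions or harmonic functions, with
$v$ harmonic if $u$ is harmonic. Then $a\ge b$ in $E_t$. If they are defined in
$\Om_\delta$, $\delta>0$, with $u\le v$ and $v>0$ on $\Sigma_\delta$, the choice $\chi=1$
gives $u\le v$. If they are defined in $\Om$, then
\begin{equation}\label{comp}
u\preceq v\ \text{ on }\pO\quad\Longrightarrow\quad u\le v\ \text{ in }\Om .
\end{equation}
Indeed, with $\chi=\zeta_\eps:=\min\{1,(d/\eps-1)_+\}$, the right-hand side of (\ref{pic})
is at most $Cm_u(E_t\cap\{d<2\eps\})$, which tends to $0$. If $v\equiv0$ we use (\ref{H})
instead.

\begin{lemma}\label{l2}
Let $y\in\pO$, $r>0$, $\delta\ge0$, and let $u,v,a,b$ be as in Lemma \ref{l1} in
$D=\Om_\delta\cap B_{2r}(y)$. Assume that, for some $K,\Lambda,A>0$ and $\theta\in(0,1]$,
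$$b-a\le K(d/r)^\theta d^{-p}\ \text{ in }\{u>v\},\qquad
m_u(D\cap\{d>\sigma r\})\le\Lambda\sigma^{-A}\quad\forall\sigma\in(0,1).$$
If $\delta=0$, assume $m_u(E_t)<\infty$ for all $t>0$. If $\delta>0$, assume that $u,v$ are
continuous up to $\Sigma_\delta\cap B_{2r}(y)$, with $u\le v$ and $v>0$ there. Then
\begin{equation}\label{key}
m_u(E_t\cap B_r(y))\le C\Lambda t^{-n}\qquad\forall t\in(0,1],
\end{equation}
where $C$ and $n$ depend only on $p$, $\kappa/C_H$, $K$, $A$ and $\theta$. The same holds
for $v\equiv0$, $b=0$, the positivity of $v$ being dropped.
\end{lemma}

\begin{proof}
The function $M(t)=m_u(E_t\cap B_{(2-t)r}(y))$ is finite and nonincreasing on $(0,1]$. Let
$0<t<t+\tau\le1$ and $0<\sigma\le\tau$. Take $\chi=\chi_1(1-\zeta_{\sigma r})\zeta_\eps$,
where $\chi_1=1$ in $B_{(2-t-\tau)r}(y)$, $\chi_1=0$ outside $B_{(2-t)r}(y)$,
$0\le\chi_1\le1$ and $|\nabla\chi_1|\le1/(\tau r)$. Since $d|\nabla\chi|$ is bounded, the
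right-hand side of (\ref{pic}) is at most $C\int_{E_t}d|\nabla\chi|\,dm_u$. The contribution
of $\nabla\zeta_\eps$ tends to $0$ with $\eps$, because $M(t)<\infty$. On $\{d\le\sigma r\}$
we have $d|\nabla\chi_1|\le\sigma/\tau$, and on $E_{t+\tau}$ we have $z\ge\tau/2$. Therefore
$$M(t+\tau)\le C_1\tau^{-k-1}\left(\sigma^\theta M(t)+\Lambda\sigma^{-A}\right),
\qquad C_1\ge1 .$$
The choice $\sigma^\theta=\tau^{k+1}/(2C_1)$ gives
$M(t+\tau)\le\frac12M(t)+C\Lambda\tau^{-n}$ for some $n$. We conclude with the iteration of
\cite{GG}. Take $\lambda\in(0,1)$ with $\lambda^{-n}<2$ and $t_j=\frac t2(1+\lambda^j)$.
Then
$$M(t)\le2^{-j}M(t/2)+C\Lambda t^{-n}\sum_{i<j}(2\lambda^n)^{-i},$$
and $j\to\infty$ gives (\ref{key}). If $v\equiv0$, we apply this to $v=\eps h_*$ and let
$\eps\to0$. Here $h_*$ is any positive harmonic function, for instance a limit point of
$H_\delta[1]/H_\delta[1](x_0)$.
\end{proof}

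We shall use Lemma \ref{l2} as follows. Suppose that it applies near $y$, with uniform
constants, to couples $(u_j,v_j)$ which converge locally uniformly in $\Om$ to $(u,v)$. Then
$u\preceq v$ near $y$, by Fatou's lemma. The bound on $m_u$ required in the lemma will
always come from (a) or (\ref{poly}).

From now on $q<q_c$ unless otherwise stated, and we fix $\gamma'\in(\gamma,\beta)$.

\begin{lemma}\label{l3}
There are $\eps_0,C>0$ with the following property. Let $y\in\pO$, $0<r'\le r\le\eps_0$ and
$0\le2\delta\le r'$. Let $u$ be harmonic in $\Om_\delta$, or a solution in $\Om_\delta$ with
$r^\beta u(y_r)<\eps_0$. Then $u(y_{r'})\le C(r/r')^{\gamma'}u(y_r)$.
\end{lemma}

\begin{proof}
By (\ref{gamma}) there is $\tau\in(0,1)$ such that
$h(\tau{\bf e}_N)\le\frac12\tau^{-\gamma'}h({\bf e}_N)$ for all harmonic $h$ in $\R^N_+$. We
claim that $u(y_{\tau r})\le\tau^{-\gamma'}u(y_r)$ if $\eps_0$ is small and
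$\delta\le\eps_0r$. The function $u(y+r\,\cdot)/u(y_r)$ solves the rescaled equation, in
which the absorption term has the coefficient $(r^\beta u(y_r))^\ell$ or $0$. If the claim
failed for a sequence $\eps_0\to0$, then by (a), after rotations, a subsequence of these
functions would converge to a harmonic function in $\R^N_+$ contradicting the choice of
$\tau$.

As $\gamma'<\beta$, the condition $r^\beta u(y_r)<\eps_0$ passes from $r$ to $\tau r$. We
iterate down to the scale $\max\{r',\delta/\eps_0\}$, and use Harnack's inequality on the
boundedly many remaining scales.
\end{proof}

In particular every harmonic function satisfies $h\le Ch(x_0)d^{-\gamma'}$. For a solution
$u$, let $\CS_u$ be the closed set of the points $y\in\pO$ such that
\begin{equation}\label{S}
u(y_r)\ge\eps_0r^{-\beta}\qquad\forall r\in(0,\eps_0].
\end{equation}
By continuity and Lemma \ref{l3}, $u\le Cd^{-\gamma'}$ near each point of
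$\pO\setminus\CS_u$. Since $\ell\gamma'<p$, such a bound makes $b=u^\ell$ admissible in
Lemma \ref{l2}.

\begin{lemma}\label{l4}
Let $Z$ be a cut-off. For $j=0,1$ let $\Gamma_j$ be the set of boundary points in a
neighbourhood of which $Z=j$.

\noindent(i) If $h$ is harmonic, every limit point $u$ of $U_\delta[Zh]$ satisfies $u\le h$,
$u\simeq h$ on $\Gamma_1$ and $u\simeq0$ on $\Gamma_0$.

\noindent(ii) Let $u$ be a positive solution or harmonic function in the intersection of
$\Om$ with a neighbourhood of $\supp Z$, and assume $u\le Cd^{-\gamma'}$ there. Then
$H_\delta[Zu](x_0)$ is bounded as $\delta\to0$, and every limit point $h$ of $H_\delta[Zu]$
satisfies $h\simeq u$ on $\Gamma_1$.
\end{lemma}

\begin{proof}
(i) We may assume $h>0$. By comparison, $u^\delta=U_\delta[Zh]\le h\le Cd^{-\gamma'}$. Apply
Lemma \ref{l2} to $(h,u^\delta)$ near $\Gamma_1$ and to $(u^\delta,0)$ near $\Gamma_0$.

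(ii) Let $h^\delta=H_\delta[Zu]$ and let $M_\delta$ be as in (b). Lemma \ref{l2} applies to
$(h^\delta/M_\delta,u/M_\delta)$ near the boundary points of $\supp Z$, and to
$(h^\delta/M_\delta,0)$ near the other boundary points. If $M_\delta\to\infty$ along a
sequence, a limit point $\hat h$ of $h^\delta/M_\delta$ satisfies $\hat h\preceq0$ on $\pO$
and $\hat h(x_0)=1$, against (\ref{comp}). Thus $M_\delta$ is bounded, and $h\preceq u$ on
$\Gamma_1$. Lemma \ref{l2} applied to $(u,h^\delta)$ gives $u\preceq h$ on $\Gamma_1$.
\end{proof}

\begin{lemma}\label{l5}
(i) Let $F\subset\pO$ be closed and nonempty, $\rho=\dist(\cdot,F)$, and let $u,v$ be
solutions with $u\preceq v$ on $\pO\setminus F$. For $t>0$ and $\alpha\ge0$,
\begin{equation}\label{int}
\int_{E_t}\rho^\alpha\,dm_u\le C_{t,\alpha}\int_\Om\rho^{\alpha-p(\beta+1)}dx .
\end{equation}
(ii) For each $y\in\pO$ there is a solution $u^y$ such that $y\in\CS_{u^y}$ and $u^y\simeq0$
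on $\pO\setminus\{y\}$.

\noindent(iii) $p(\gamma+1)\ge N$.
\end{lemma}

\begin{proof}
(i) For $x\in\Om$ we have $m_u(E_t\cap B_{\rho(x)/10}(x))\le C_t\rho(x)^{N-p(\beta+1)}$. If
$d(x)\ge\rho(x)/5$, this follows from (\ref{KO}). Otherwise it follows from Lemma \ref{l2},
applied at the boundary point nearest to $x$ with $r=3\rho(x)/10$, $A=p(\beta+1)$ and
$\Lambda=Cr^{N-A}$. Multiply by $\rho(x)^{\alpha-N}$, integrate, and use Fubini's theorem.

(ii) Let $u^\delta=U_\delta[\delta^{-\beta}\psi(\frac{x-y}\delta)]$, where
$0\le\psi\in C^1_c(B_4)$ and $\psi=1$ in $B_3$. By (\ref{bar}),
$u^\delta(y_{2\delta})\ge c\delta^{-\beta}$. By Lemma \ref{l3}, it follows that
$u^\delta(y_r)\ge c'r^{-\beta}$ for $2\delta\le r\le\eps_0$. A limit point $u^y$ obeys the
same bound, so $y\in\CS_{u^y}$. Lemma \ref{l2} applied to $(u^\delta,0)$ gives $u^y\simeq0$
away from $y$.

(iii) If $p(\beta+1)<N$, then (\ref{int}) with $u=u^y$, $v=0$, $F=\{y\}$ and $\alpha=0$ gives
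$u^y\preceq0$ on all of $\pO$. Hence $u^y=0$, which is absurd. So $p(\beta+1)\ge N$ for
every $\beta>\gamma$.
\end{proof}

\pf{Proof of Theorem \ref{t1}} Lemma \ref{l4}(i) with $Z=1$ gives a solution $u_h\le h$ with
$u_h\simeq h$. Uniqueness, monotonicity and injectivity follow from (\ref{comp}). A moderate
solution is bounded by $Cd^{-\gamma'}$, so it is some $u_h$ by Lemma \ref{l4}(ii) with
$Z=1$. If $h_j\to h$, then $u_{h_j}\le h_j\le Cd^{-\gamma'}$ uniformly, and Lemma \ref{l2}
applies to $(h_j,u_{h_j})$ with $\delta=0$. Every limit point $u$ of $(u_{h_j})$ thus
satisfies $u\le h\preceq u$, that is $u=u_h$.

Now let $q\ge q_c$, so that $0<\beta\le\gamma$. We claim that some harmonic function $h_0$
in $\R^N_+$ satisfies $h_0(t{\bf e}_N)\ge\frac12t^{-\gamma}$ for all $t\le\frac12$.
Otherwise each harmonic $h$ with $h({\bf e}_N)=1$ satisfies the strict reverse inequality
for some $t\le\frac12$. By compactness we can take $t\ge t_0$, with $t_0>0$ independent of
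$h$. Iterating by dilation, we get $h(t{\bf e}_N)\le Ct^{\eps-\gamma}$ on $(0,1)$, where
$t_0^\eps=\frac12$. This contradicts the definition of $\gamma$.

If $\kappa=0$, choose coordinates such that $0\in\pO$ and $\Om\subset\R^N_+$, and let
$h=h_0$. If $\Om$ coincides with $\R^N_+$ near $0$, then Lemma \ref{l4}(ii), which does not
involve $q$ when $u$ is harmonic, gives a harmonic $h$ in $\Om$ with $h\simeq h_0$ near $0$.
By (\ref{KO}), for $\lambda$ large every solution $u$ satisfies $\lambda h_0>2u$ in a
truncated cone with vertex $0$. The integral of $h_0^pd^{-p}$ over this cone diverges, by
Lemma \ref{l5}(iii). So no solution satisfies $u\simeq\lambda h$.\qed

\pf{Proof of Theorem \ref{t2}} We may assume $u>0$. Let $\CS_u$ be defined by (\ref{S}). If
$y\notin\CS_u$, then $u\le Cd^{-\gamma'}$ near $y$, and (i) follows from
Lemma \ref{l4}(ii). Let $y\in\CS_u$ and $Z(y)>0$. By Harnack's inequality and (\ref{bar}),
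$H_\delta[Zu](y_{2\delta})\ge c\delta^{-\beta}$. Lemma \ref{l3} then gives
$H_\delta[Zu](y_{\eps_0})\ge c\delta^{\gamma'-\beta}\to\infty$, which proves (ii).\qed

\pf{Proof of Theorem \ref{t3}} Let $\mu$ be given by $(O_i,h_i)$, with
$O_i\subset\pO\setminus\CS$. Let $\mathcal F$ be the set of solutions $u$ such that
$u\preceq h_i$ on $O_i$ for all $i$. It contains $0$. It is compact for locally uniform
convergence, by (\ref{KO}) and Lemma \ref{l2} with $\delta=0$.

The set $\mathcal F$ is directed upward. Indeed, let $u_1,u_2\in\mathcal F$ be positive. The
function $f=\max\{u_1,u_2\}$ is a subsolution of (\ref{eq}), $f\preceq h_i$ on $O_i$, and
$U_\delta[f]\ge f$ by comparison. Let $w^\delta$ equal $U_\delta[f]$ in $\Om_\delta$ and $f$
elsewhere. By the usual pasting lemma, $w^\delta$ is a subsolution in $\Om$. It coincides
with $f$ near $\pO$, so Lemma \ref{l2} (in its version on $\Om$) applies to $(w^\delta,h_i)$
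near each point of $O_i$, uniformly in $\delta$. A limit point of $w^\delta$ therefore
belongs to $\mathcal F$, and it dominates $u_1$ and $u_2$.

Hence $\mathcal F$ has a largest element $U$. If $y\in\CS$, then $u^y\in\mathcal F$, so
$y\in\CS_U$. Conversely, let $y\in\CS_U$ and let $h$ be harmonic. In a truncated cone with
vertex $y$ we have $U\ge cd^{-\beta}>2h$, and the integral of $U^pd^{-p}$ over this cone
diverges by Lemma \ref{l5}(iii). Thus $y$ lies in no $O_i$, and $\CS_U=\CS$.

Finally let $y\in O_i$, and take a cut-off with $Z=1$ near $y$ and
$\pO\cap\supp Z\subset O_i$. By Lemma \ref{l4}(i) and the compatibility of the $h_j$, a
limit point $u$ of $U_\delta[Zh_i]$ belongs to $\mathcal F$. So $h_i\preceq u\le U$ near
$y$, and $U\simeq\mu$.\qed

\medskip
For $p>2$ the left-hand side of (\ref{pic}) controls $z^p$, while the right-hand side
contains $z^2$. The Hardy potential repairs this mismatch, because it prevents $\nabla u$
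from being small on large sets. Step 1 below follows an idea of Damascelli and Sciunzi
\cite{DS}.

\begin{lemma}\label{l6}
Let $p>2$, let $u$ be a positive solution and $\xi=\nabla u/u$. If $f\ge0$ is Lipschitz with
compact support in $\Om$, then
\begin{align}
\int u^p|\xi|^pf^2&\le4\int u^p|\xi|^{p-2}|\nabla f|^2&&\text{if }\kappa=0,\label{lin0}\\
\int u^pd^{-p}f^2&\le C\int u^p\left(|\xi|^{p-2}|\nabla f|^2+u^\ell f^2\right)
&&\text{if }\kappa>0.\label{lin}
\end{align}
\end{lemma}

\begin{proof}
For (\ref{lin0}), test $\Delta_pu\ge0$ with $uf^2$ and use the Cauchy--Schwarz inequality.
Now let $\kappa>0$. Put $g=d|\xi|$ and $V=d^pu^\ell$, which are bounded by (\ref{KO}). We
write $\langle\cdot\rangle_B$ for the mean over $B$.

{\it Step 1.} Let $B'=B_{d(x)/4}(x)$ and $B''=B_{d(x)/2}(x)$. We claim that, for every
$\eps>0$,
\begin{equation}\label{loc}
\left\langle|f-\langle f\rangle_{B'}|^2\right\rangle_{B'}\le\eps\langle f^2\rangle_{B''}
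+C_\eps\left\langle g^{p-2}d^2|\nabla f|^2+Vf^2\right\rangle_{B''}.
\end{equation}
If $V\ge\kappa/2$ somewhere in $B''$, then $V\ge c$ in $B''$ and (\ref{loc}) is trivial.
Otherwise rescale so that $B'=B_1$, $B''=B_2$ and $u(0)=1$. Then $|\nabla u|$ is comparable
to $g$, and $-\Delta_pu=F$ with $F\ge c>0$ and $|\nabla F|\le C$.

Let $W=|\nabla u|^{(p-2)/2}\nabla u$, and let $\phi$ be Lipschitz with compact support in
$B_2$. Test the difference of the equations for $u(\cdot+e)$ and $u$ with
$\phi^2(u(\cdot+e)-u)$, divide by $|e|^2$ and let $e\to0$. We obtain $W\in W^{1,2}_{loc}$
and $\int|\nabla W|^2\phi^2\le C\int(|\nabla u|^p|\nabla\phi|^2+\phi^2)$. Since
$\CA(\nabla u)=|W|^{(p-2)/p}W$, the chain rule gives
$c\le F\le C|\nabla u|^{(p-2)/2}|\nabla W|$ a.e. Hence
\begin{equation}\label{W}
\int\left(|\nabla u|^{2-p}+|\nabla W|^2\right)\phi^2
\le C\int\left(|\nabla u|^p|\nabla\phi|^2+\phi^2\right).
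\end{equation}

Put $f_0=f-\langle f\rangle_{B_1}$, $I=\int_{B_2}|\nabla u|^{p-2}|\nabla f|^2$ and
$J=I+\int_{B_2}f^2$. Let $\psi\in C^1_c(B_2)$ equal $1$ in $B_1$. With $\phi=\psi$,
(\ref{W}) bounds $\int_{B_1}|\nabla u|^{2-p}$, so that
$\|f_0\|^2_{L^1(B_1)}\le C\|\nabla f\|^2_{L^1(B_1)}\le CI$. With $\phi=\psi f_0$, it gives
$$\int_{B_1}|\nabla u|^{2-p}f_0^2+\|Wf_0\|^2_{W^{1,2}(B_1)}\le CJ .$$
The embedding $W^{1,2}(B_1)\subset L^2(B_1)$ is compact and $W$ is bounded. Therefore
$\|Wf_0\|^2_{L^2(B_1)}\le\eps'J+C_{\eps'}I$ for every $\eps'>0$. Splitting $B_1$ according
as $|\nabla u|<\lambda$ or not, we get
$$\int_{B_1}f_0^2\le C\lambda^{p-2}J+\lambda^{-p}(\eps'J+C_{\eps'}I).$$
Choosing $\lambda$ and then $\eps'$ small proves (\ref{loc}).

{\it Step 2.} Take a Whitney covering of $\Om$ by balls $Q_j=B_{d(x_j)/50}(x_j)$ such that
the corresponding balls $B_j''$ have bounded overlap. Take a partition of unity $(\phi_j)$
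with $\supp\phi_j\subset2Q_j$, $\phi_j\ge c$ in $Q_j$ and $|\nabla\phi_j|\le C/d$. Let
$f_j=\langle f\rangle_{Q_j}$ and $\nu_j=\int_{Q_j}u^pd^{-p}$, and let $o_j$ be the left-hand
side of (\ref{loc}) for $x=x_j$. If $2Q_i$ meets $2Q_j$, then $Q_i\subset B_j'$ and
$$|f_i^{2/p}-f_j^{2/p}|^p\le|f_i-f_j|^2\le Co_j .$$
So (\ref{H}), applied to $\sum f_j^{2/p}\phi_j$, and Harnack's inequality give
$\sum\nu_jf_j^2\le C\sum\nu_jo_j$. It follows that $\int u^pd^{-p}f^2\le C\sum\nu_jo_j$. We
insert (\ref{loc}) with $\eps$ small and obtain (\ref{lin}).
\end{proof}

\pf{Proof of Theorem \ref{t4}} We first check that I, II and III each imply one of the
following:
\begin{equation}\label{cases}
p\le2\text{ and }\beta>\tfrac{2-p}{p-1};\qquad p>2\text{ and }\kappa>0;\qquad
p>2,\ \kappa=0\text{ and }\beta>p-2 .
\end{equation}
This is clear for III. For I it follows from Lemma \ref{l5}(iii), since
$\frac{N-p}p\ge\frac{2-p}{p-1}$ when $p\ge\frac N{N-1}$. Let $\kappa=0$. If $p<2$, the
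function $|x|^{(p-N)/(p-1)}$ shows that $\gamma\ge\frac{N-p}{p-1}\ge\frac{2-p}{p-1}$.

By \cite{PV}, for every $p>1$ there are $\gamma_0>0$ and
$\omega\in C^1(\overline{S^{N-1}_+})$, positive inside and zero on the boundary, such that
$\Phi=|x|^{-\gamma_0}\omega(x/|x|)$ is $p$-harmonic in $\R^N_+$. Clearly
$\gamma\ge\gamma_0$. Conversely, by Harnack's inequality and the barrier $\Psi$, a positive
$p$-harmonic function $h$ satisfies $h\ge ct^{\gamma_0}h(t{\bf e}_N)\Phi$ for $|x|=t$, hence
for $|x|\ge t$. Thus $\gamma=\gamma_0$. The function $G=x_N|x|^{-2}$ satisfies
$\Delta_pG=2(p-N)|\nabla G|^{p-2}G|x|^{-2}$. If $p\le N$, comparison gives $\Phi\le CG$ for
$|x|\ge1$, so $\gamma\ge1$. This gives $\beta>p-2$ when $p\le3\le N$.

\smallskip
Let $u$ and $v$ be solutions with the same trace $(\CS,\mu)$. By symmetry and
Theorem \ref{t3}, it suffices to prove $u\le v$. If $\CS=\emptyset$, this is (\ref{comp}).
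Otherwise put $\rho=\dist(\cdot,\CS)$ and $s=d/\rho\le1$. Fix a small $c_0>0$. By (\ref{S})
and Harnack's inequality, $u,v\ge c\rho^{-\beta}$ where $s\ge c_0$. At a point $x$ with
$s<c_0$ we use the barrier (c) in the interior ball of radius $2c_0\rho(x)$ tangent to $\pO$
at the point nearest to $x$. Together with (\ref{KO}) this gives
\begin{equation}\label{low}
c\,s\rho^{-\beta}\le u,v\le Cs^{-\beta}\rho^{-\beta}\qquad\text{in }\Om .
\end{equation}
In particular $V=d^pu^\ell\ge cs^{p+\ell}$.

Suppose that $T=\sup\ln(u/v)\in(0,\infty]$. Fix $t_0\in(0,T)$ and let $t_0\le t<T$. In $E_t$
we have $u^\ell-v^\ell\ge(1-e^{-\ell t_0})u^\ell$. We apply Lemma \ref{l1} with
$\chi=\rho^{\beta+1}\zeta_\eps$ and, if $p>2$, Lemma \ref{l6} with $f=\chi^{p/2}z$. By
(\ref{int}), the measure $d\nu=\rho^{p(\beta+1)}u^pd^{-p}dx$ is finite on $E_t$, so we may
let $\eps\to0$. With $g=d|\xi|\le C$ we obtain
\begin{equation}\label{fin}
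\int_{E_t}\left(z^k+zs^{p+\ell}+\Theta\right)d\nu
\le C_2\int_{E_t}\left(z^ps^p+\iota\,g^{p-2}z^2s^2\right)d\nu<\infty,
\end{equation}
where $C_2$ does not depend on $t$, and $\Theta=0$, $z^2$, $g^pz^2$ in the three cases of
(\ref{cases}) respectively. Call $P$ and $Q$ the integrands on the left and on the right.

We claim that $Q\le P/(2C_2)$ wherever $s\le s_1$, for some $s_1>0$. In the first case,
$$z^ps^p=s^\alpha(z^2)^{p-1}(zs^{p+\ell})^{2-p}\le s^\alpha P,
\qquad\alpha=p(p-1)-\ell(2-p)>0 .$$
In the second case, $Q\le Cs^2P$. In the third case, $z^ps^p\le s^pP$ and
$g^{p-2}s^2\le\eps g^p+C_\eps s^p$ for every $\eps>0$, while
$$z^2s^p=s^\alpha(z^p)^{\frac1{p-1}}(zs^{p+\ell})^{\frac{p-2}{p-1}}\le s^\alpha P,
\qquad\alpha=\frac{p-\ell(p-2)}{p-1}>0 .$$
This proves the claim. Where $s>s_1$ we have $Q\le Cz^{\min\{p,2\}}$ and
$P\ge zs_1^{p+\ell}$. So there is $z_1>0$ such that $Q\le P/(2C_2)$ also wherever
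$z\le z_1$.

If $T=\infty$, then $s\le Ce^{-t/(\beta+1)}$ in $E_t$ by (\ref{low}), so $s\le s_1$ in $E_t$
for $t$ large. If $T<\infty$, then $z\le p(T-t)\le z_1$ in $E_t$ for $t$ close to $T$. In
both cases (\ref{fin}) forces $E_t=\emptyset$ for some $t<T$. This contradicts the
definition of $T$.\qed

\pf{Remark} Let $p=2$. The harmonic functions are the Poisson integrals $\mathbb K[\mu]$ of
finite nonnegative measures, with a kernel comparable to
$d^{\alpha_+/2}(x)|x-y|^{2-N-\alpha_+}$ (see \cite{GV2,MN}). If $\mu_1=\mu_2$ on $O$, then
$|\mathbb K[\mu_1]-\mathbb K[\mu_2]|\le Cd^{\alpha_+/2}$ near each point of $O$. As
$\alpha_+>1$, this gives $\mathbb K[\mu_1]\simeq\mathbb K[\mu_2]$ on $O$. Conversely, let
$\mathbb K[\mu_1]\preceq\mathbb K[\mu_2]$ on $O$ and let $F\subset O$ be compact. Then
$\mathbb K[{\bf 1}_F\mu_1]\preceq\mathbb K[\mu_2]$ on $\pO$, so ${\bf 1}_F\mu_1\le\mu_2$ by
(\ref{comp}). The $2$-measures are therefore the nonnegative Radon measures, and for
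$\kappa=0$ Theorem \ref{t4} reduces to the classification of \cite{MV}.

\end{document}
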